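\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathbf U}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title{Steady Euler flows with contact discontinuities in bent nozzles:\\
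the sharp turning angle for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider plane steady subsonic Euler flows without stagnation in infinitely
long nozzles whose walls need not be graphs. The upstream state is an arbitrary
subsonic shear flow with finitely many contact discontinuities. We prove that it
determines the flow if no arc of either wall turns toward the gas by more than
$\pi$. Along any deformation of the straight nozzle within this class, the flow
exists until it becomes sonic or stagnates. The angle $\pi$ is optimal: for every
larger bound there is a U-shaped nozzle in which the same two uniform incoming
streams produce two different flows. A wall on which the upstream Mach number is
smallest is exempt from the turning condition. For a class of data that allows
large jumps, we also exclude stagnation and obtain existence at low Mach number
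in every nozzle satisfying the condition.
\end{abstract}

\section{Introduction}

This paper concerns steady subsonic flows of a polytropic gas through a plane
nozzle whose walls may bend back or overhang. The incoming gas carries vorticity
and contact discontinuities of arbitrary strength, and the contact curves are
unknown. We ask how far the walls may turn before the upstream state ceases to
determine the flow.

For smooth rotational flows in infinite nozzles, existence and uniqueness were
obtained by Xie and Xin~\cite{XX} and Chen, Deng and Xiang~\cite{CDX} for small
vorticity, and by Du, Xie and Xin~\cite{DXX} for convex upstream velocity
profiles. Li, L\"u, Shahgholian and Xie~\cite{LLSX} treated incompressible flows
that issue from a Poiseuille flow and have stagnation regions. Contact
discontinuities near a background state were constructed by Bae~\cite{Bae}, Bae
and Park~\cite{BP}, and Weng and Zhang~\cite{WZ}. Chen, Huang, Wang and
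Xiang~\cite{CHWX} allowed large jumps and large wall deformations under sign
conditions on the data.

The closest result is that of Chen, Deng and You~\cite{CDY}. They take general
upstream data with one jump, and walls $x_2=\pm1+\zeta W^\pm(x_1)$. They show that
a subsonic flow with $\inf\rho u_1>0$ exists, and is unique in that class, on an
interval of amplitudes $\zeta$. At a finite end of the interval, either
subsonicity or the lower bound on $\rho u_1$ degenerates. In all these works the
walls are graphs over one axis. When the streamlines are also graphs, their
height satisfies the Euler--Lagrange equation of a convex functional, and this is
the source of uniqueness in~\cite{CDY}. In a bent nozzle the convexity is lost.

Here we extend the theorem of~\cite{CDY} to bent nozzles, up to the optimal
turning angle, and we assume nothing about the direction of the flow.

We now fix the setting. The density $\rho>0$, velocity $\bu$ and pressure $p>0$
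satisfy
\begin{equation}\label{euler}
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu)+\nabla p=0,\qquad
\Div(\rho\bu B)=0,
\end{equation}
where $B=\frac12|\bu|^2+\frac{\gamma p}{(\gamma-1)\rho}$ and $\gamma>1$. The Mach
number is $M=|\bu|\sqrt{\rho/(\gamma p)}$.

Fix $\alpha\in(0,1)$ and put $\Sigma=\R\times[-1,1]$. A \emph{nozzle} is the image
$\overline\N=\X(\Sigma)$ of an injective map with
$\X(\mathbf s)-\mathbf s\to0$ as $s_1\to-\infty$ and, for some $L$,
\begin{equation}\label{nozzle}
\|D\X\|_{1,\alpha;\Sigma}\le L,\qquad \det D\X\ge 1/L,\qquad |\theta^\pm|\le L .
\end{equation}
Here $\theta^\pm(s_1)$ is the continuous angle of $\partial_1\X(s_1,\pm1)$ that
tends to $0$ upstream. The interior of the nozzle is $\N$, and its walls are
$\Gamma^\pm=\X(\R\times\{\pm1\})$. Distances are measured along paths in the
nozzle. The largest angles through which the walls turn toward the gas are
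\[
\Theta^-=\sup_{s<s'}\big(\theta^-(s')-\theta^-(s)\big),\qquad
\Theta^+=\sup_{s<s'}\big(\theta^+(s)-\theta^+(s')\big).
\]

Let $-1<x^1<\dots<x^N<1$ with $N\ge0$. An \emph{upstream state} is
$\U_\ell=(u_\ell(x_2),0,p_\ell,\rho_\ell(x_2))$, where $p_\ell>0$ is constant. On
each closed interval of this partition of $[-1,1]$, the functions
$u_\ell,\rho_\ell$ are positive and $C^{1,\alpha}$, and the Mach number $M_\ell$
is less than $1$.

\begin{problem}\label{prob}
Find $\U=(\bu,p,\rho)$ and disjoint $C^{2,\alpha}$ curves
$\Gamma^1,\dots,\Gamma^N\subset\N$ running from one end of the nozzle to the
other, such that $\U$ has finite $C^{1,\alpha}$ norm in each of the $N+1$ layers
and:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\U$ solves \eqref{euler} in each layer, $\bu$ is tangent to $\Gamma^\pm$
and to both sides of each $\Gamma^i$, and $p$ is continuous;
\item $\sup M<1$ and $\inf\rho|\bu|>0$;
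\item at the upstream end, $\Gamma^i$ is asymptotic to $\{x_2=x^i\}$, and
$\U(x_1,x_2)\to\U_\ell(x_2)$ for $x_2\in(-1,1)\setminus\{x^1,\dots,x^N\}$.
\end{enumerate}
\end{problem}

Our turning condition is that, for each of the two signs,
\begin{equation}\label{turn}
\Theta^\pm\le\pi\qquad\text{or}\qquad M_\ell(\pm1)=\inf M_\ell .
\end{equation}

\begin{theorem}\label{main}
\textup{(a)} If \eqref{turn} holds, Problem~\ref{prob} has at most one solution.

\textup{(b)} Let $I\ni0$ be an open interval, and let $\X_\zeta$, $\zeta\in I$, be
nozzles satisfying \eqref{turn}. Suppose that $\X_0$ is the identity and that
$\zeta\mapsto D\X_\zeta\in C^{1,\alpha}(\Sigma)$ is continuous. Then there is an
interval $(\zeta^-,\zeta^+)\subset I$ containing $0$ on which Problem~\ref{prob}
has exactly one solution, and at any endpoint $\zeta^\pm$ that belongs to $I$,
\begin{equation}\label{alt}
\min\{\,1-\sup M,\ \inf\rho|\bu|\,\}\to0\qquad\text{as }\zeta\to\zeta^\pm .
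\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains the main theorem of~\cite{CDY}. For the walls
considered there, $\Theta^\pm<\pi$. Take for $I$ the interval on which the width
has a positive infimum. Solutions do not exist near a finite end of $I$, because
the mass flux forces a minimal width. By Lemma~\ref{basic}(c), $\rho u_1$ is
comparable with $\rho|\bu|$.

The condition $\Theta^\pm\le\pi$ also admits U-bends and S-bends, and it is
one-sided. For example, it admits a mushroom-shaped obstacle on a wall, along
which the wall turns by $3\pi/4$, then $-3\pi/2$, then $3\pi/4$. The flow
directions then lie in no half circle.
\end{remark}

The constant $\pi$ cannot be increased, even for the simplest data.

\begin{theorem}\label{sharp}
For every $\Theta>\pi$ there is a nozzle with real-analytic walls, whose wall
angles all lie in one interval of length less than $\Theta$, and an upstream state
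consisting of two uniform streams, for which Problem~\ref{prob} has two solutions
with different contact curves. Their Mach numbers can be taken arbitrarily small.
\end{theorem}

The third theorem removes the stagnation alternative for a class of data, and
gives flows in a prescribed nozzle. Its sign condition at the walls is the one
used in~\cite{CHWX}.

\begin{theorem}\label{exist}
Suppose that $M_\ell$ is piecewise $C^\infty$, that $M_\ell'(-1)\le0\le M_\ell'(1)$,
and that both one-sided values of $M_\ell$ at every $x^i$ exceed
$\max\{M_\ell(-1),M_\ell(1)\}$.

\textup{(a)} In Theorem~\ref{main}\textup{(b)}, \eqref{alt} can be replaced by
$\sup M\to1$.

\textup{(b)} In every nozzle satisfying \eqref{turn}, Problem~\ref{prob} with
upstream state $(\eps u_\ell,0,p_\ell,\rho_\ell)$ has exactly one solution for all
small $\eps>0$.
\end{theorem}

For other data we do not decide between the two alternatives in \eqref{alt}. Nor
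do we claim that uniqueness fails in every nozzle that violates \eqref{turn}.

Uniqueness is proved by showing that every flow is nondegenerate and then
deforming the data to those of a potential flow. This is the continuity method of
Weinstein, Friedrichs and Leray for irrotational jets; see \cite{Fr,Gil}. We write
the second variation with the flow angle $\theta$ and the pressure $p$ as local
coordinates. Regard the graph of $p$ as a landscape and fill its basins. In the
filled region, Bernoulli's law gives a Hardy inequality in $p$ with exactly the
constant needed. The remaining region is swept out by isobars that cut a pocket
of high pressure off one wall. Along such an isobar $\theta$ varies by at most
$\Theta^\pm$, so Wirtinger's inequality applies when $\Theta^\pm\le\pi$. The same
isobars prevent an eddy from forming during the deformation.

Several ingredients are known. The elimination of the entropy is the substitution
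principle of Munk and Prim~\cite{MP}. The elliptic equations for $\theta$ and $p$
are used in \cite{CHWX,CDY}, and the flow angle drives the rigidity theory of Gui,
Xie and Xu~\cite{GXX}. Our form of the second variation is a compressible version
of the one of Sternberg and Zumbrun~\cite{SZ}. Following level curves of the speed
or the angle to a fixed boundary goes back to Acker's work on Bernoulli problems;
see~\cite{CM}.

Section~\ref{s2} reduces the problem to a system for $\theta$ and $p$.
Section~\ref{s3} proves the positivity of the second variation, and
Section~\ref{s4} solves the reduced problem. Theorems~\ref{main} and~\ref{exist}
are proved in Section~\ref{s5}, and Theorem~\ref{sharp} in Section~\ref{s6}.

\section{Total pressure formulation and elliptic reduction}\label{s2}

\subsection{The gas law and its truncation}

For $0\le M<1$ put $T=1+\frac{\gamma-1}2M^2$ and
\[
j=MT^{-\frac{\gamma+1}{2(\gamma-1)}},\qquad q=\gamma MT^{-1/2},\qquad
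\varpi=T^{-\frac{\gamma}{\gamma-1}},\qquad \mu=1-M^2 .
\]
Differentiation gives
\begin{equation}\label{ode}
\dif\varpi=-j\dif q,\qquad \dif\log j=\mu\dif\log q .
\end{equation}
The total pressure $P=p/\varpi$ is a function of $B$ and $p/\rho^\gamma$, so it is
constant along streamlines. Moreover
\begin{equation}\label{flux}
\rho|\bu|=\frac{\gamma Pj}{\sqrt{(\gamma-1)B}},\qquad \rho|\bu|^2=Pqj .
\end{equation}

We regard $q,\varpi,\mu$ as functions of $j$. Fix $M_1\in(0,1)$, and let $j_1$ be
the corresponding value of $j$. Replace $\mu$ by a smooth, positive, nonincreasing
function on $[0,\infty)$ that is unchanged on $[0,j_1]$ and constant on
$[j_2,\infty)$. Continue $q$ and $\varpi$ by \eqref{ode}. We choose $j_2>j_1$ so
close to $j_1$ that $\varpi(j_2)>0$. Then $\varpi$ decreases from $1$ to
$-\infty$, and $q/j$ is nondecreasing. Constants may depend on $\gamma$, $\alpha$
and this truncation without further mention.

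For $P>0$ and $p\le P$ define $j(P,p)$ by $p=P\varpi(j)$, and set
\[
v=Pq,\qquad \sigma=vj,\qquad K=\sigma^2/\mu .
\]
For $p<P$ we have
\begin{equation}\label{ident}
\partial_pv=-\frac1j,\qquad \partial_p\frac1j=\frac{\mu}{j\sigma},\qquad
\partial_p\sigma=-(1+\mu),\qquad \partial_PK>0 .
\end{equation}
The three identities follow from \eqref{ode}. For the inequality, homogeneity gives
$P\partial_P\sigma=\sigma+(1+\mu)p$. This is positive for $p\ge0$ and independent
of $p$ for $p\le P\varpi(j_2)$, so it is always positive. Also $\partial_P\mu\le0$,
because $j$ increases with $P$ when $p>0$ and $\mu$ is constant when $p\le0$.

\subsection{Reduced flows}

Write $(a_1,a_2)^\perp=(-a_2,a_1)$, $\bt=(\cos\theta,\sin\theta)$ and
$\bn=\bt^\perp$. A \emph{profile} is a function $P$ on an interval $[0,m]$ that is
positive and $C^{1,\alpha}$ on each closed interval of a finite partition. The
interior points of the partition are its \emph{break points}.

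\begin{definition}
A \emph{reduced flow} with profile $P$ is a Lipschitz function
$\psi:\overline\N\to[0,m]$ with $\psi=0$ on $\Gamma^-$, $\psi=m$ on $\Gamma^+$,
and $j:=|\nabla\psi|$ bounded away from zero, for which there are
$\theta,p\in C(\overline\N)\cap H^1_{\rm loc}(\overline\N)$ satisfying
$\nabla\psi=j\bn$, $p=P(\psi)\varpi(j)$ and
\begin{equation}\label{system}
\nabla^\perp p=\A\nabla\theta,\qquad
\A=\sigma\big(\bt\otimes\bt+\mu^{-1}\bn\otimes\bn\big),
\end{equation}
almost everywhere.
\end{definition}

Since $\bn$ is continuous, the level sets of $\psi$ are $C^1$ curves with tangent
$\bt$. We normalize $\theta=\theta^-$ on $\Gamma^-$. In components, \eqref{system}
reads
\begin{equation}\label{comp}
\partial_np=-\sigma\partial_\tau\theta,\qquad
\mu\,\partial_\tau p=\sigma\partial_n\theta .
\end{equation}
Note that $\det\A=K$, and that
\begin{equation}\label{second}
\Div(\A\nabla\theta)=0,\qquad \Div(K^{-1}\A\nabla p)=0 .
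\end{equation}
We put
\[
V=\A\nabla\theta\cdot\nabla\theta=\nabla^\perp p\cdot\nabla\theta ,
\]
which is the Jacobian of the map $(p,\theta)$.

An upstream state defines $\psi_\ell(x_2)=\int_{-1}^{x_2}j(M_\ell)$ and
$m=\psi_\ell(1)$. Its total pressure and Bernoulli function, written as functions
of $y=\psi_\ell(x_2)$, are denoted by $P(y)$ and $B(y)$. Since $p_\ell$ is
constant, $P$ is an increasing function of $M_\ell$. For reduced flows,
\eqref{turn} will therefore mean: $\Theta^-\le\pi$ or $P(0)=\inf P$, and
$\Theta^+\le\pi$ or $P(m)=\inf P$.

\begin{lemma}\label{forward}
A solution of Problem~\ref{prob} with $M\le M_1$ gives a reduced flow with the
profile $P$ of its upstream state, and its Bernoulli function is $B(\psi)$.
\end{lemma}

\begin{proof}
The traces of $\bu$ on the walls and contact curves are tangent and do not vanish.
By (iii) they point downstream. So $\bt=\bu/|\bu|$ is continuous, and hence
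Lipschitz. By \eqref{flux}, the mass and momentum equations become
\begin{equation}\label{massmom}
\Div(j\bt)=0,\qquad \nabla p+j\,\partial_\tau(v\bt)=0 .
\end{equation}
By \eqref{ident}, the tangential part of the second equation is an identity, and
the remaining equations are \eqref{comp}. The first equation provides a Lipschitz
function $\psi$ with $\nabla\psi=j\bn$ and $\psi=0$ on $\Gamma^-$. It is bounded,
and $\inf j>0$ by (ii).

Thus each integral curve of $\bn$ runs from $\Gamma^-$ to $\Gamma^+$, has bounded
length, and meets every level set of $\psi$ once. Each level set is therefore a
single curve joining the two ends of the nozzle. Hence the total pressure and the
Bernoulli function depend only on $\psi$, and (iii) identifies them.
\end{proof}

\subsection{Regularity and upstream behavior}

We use two linear estimates for $\Div(\mathbf a\nabla w)=\Div\mathbf f$, with
$\mathbf a$ bounded and uniformly elliptic. Both are local, and both hold up to a
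flat boundary with Dirichlet data. \emph{Meyers' estimate}~\cite{Mey} bounds $w$ in
$W^{1,r}$ by $\|w\|_{L^2}+\|\mathbf f\|_{L^r}$, for some $r>2$ depending only on
the ellipticity. The \emph{transmission Schauder estimate} (see~\cite{Dong}) says
that if $\mathbf a$ and $\mathbf f$ are $C^{0,\beta}$ on each side of a line, then
$w$ is $C^{1,\beta}$ up to the line from each side, with the corresponding bound.

A reduced flow is \emph{$L$-bounded} if \eqref{nozzle} holds, $j$ and $P$ lie in
$[1/L,L]$, and each interval of the partition has length at least $1/L$, with
$\|P\|_{1,\alpha}\le L$ on it. Every reduced flow is $L$-bounded for some $L$. We
denote by $\chi_R(s_1)$ a cutoff equal to $1$ for $|s_1|\le R$ and to $0$ for
$|s_1|\ge2R$, with $|\chi_R'|\le2/R$.

\begin{lemma}\label{reg}
For an $L$-bounded reduced flow, the norms of $\theta,p$ in $C^{1,\alpha}$ and of
$\psi$ in $C^{2,\alpha}$ are at most $C(L)$ in each layer. The streamlines are
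uniformly $C^{2,\alpha}$, and $P(\psi)-p\ge1/C(L)$.
\end{lemma}

\begin{proof}
The last assertion, the bound on $p$ and the uniform ellipticity of $\A$ follow
from the bounds on $j$ and $P$. For a cutoff $\chi$, Stokes' formula gives
\begin{equation}\label{energy}
\int\chi^2V=-2\int\chi p\,\nabla^\perp\chi\cdot\nabla\theta
+\int_{\partial\N}\chi^2p\dif\theta .
\end{equation}
The wall curvature is bounded, so Young's inequality bounds $\nabla\theta$ in
$L^2$ on each piece of unit length. Since $|\theta^-|\le L$, this bounds $\theta$
in $H^1$ there. By Meyers' estimate and \eqref{system}, $\theta$ and $p$ are
locally bounded in $W^{1,r}$, hence uniformly H\"older continuous.

In a disc of fixed radius we can therefore rotate the axes so that
$|\theta|<\pi/4$, and use the coordinates $(y_1,y_2)=(x_1,\psi)$, as
in~\cite{CDY}. The walls and contact curves become straight. System \eqref{system}
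keeps its form, with a matrix depending smoothly on $(\theta,p,P(y_2))$. The
Schauder estimate shows that $\theta$, and then $p$, are Lipschitz. A second
application gives the exponent $\alpha$. The rest follows from
$\nabla\psi=j(P(\psi),p)\bn$.
\end{proof}

The proof is local, and applies in any interior disc in which $j$ is bounded above
and below. The argument of Lemma~\ref{forward} now shows that every level set of a
reduced flow is one curve joining the two ends. In each layer, the first equation
of \eqref{comp} is equivalent to $\Div(q\bn)=(P'/P)\varpi$, that is, to
\begin{equation}\label{psi}
D^2\psi(\bt,\bt)+\mu^{-1}D^2\psi(\bn,\bn)=\frac{P'(\psi)}{P(\psi)}\,\frac{j\varpi}{q}.
\end{equation}
This equation is uniformly elliptic. Its coefficients are smooth functions of
$\nabla\psi$, also at $\nabla\psi=0$, where the left side is $\Delta\psi$.

We shall often take \emph{limits centered at points $\x_k$} of flows in nozzles
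satisfying \eqref{nozzle} with a common $L$. This means that we shift $s_1$ and
translate the plane so that $\x_k$ and its parameter stay bounded, and pass to a
subsequence. The maps $\X_k$ converge in $C^2_{\rm loc}$ to an immersion, and we
work on $\Sigma$ with the induced flat metric. For $L$-bounded flows,
$(\psi_k,\theta_k,p_k)$ converges locally uniformly, the gradients converge
boundedly almost everywhere, and the limit solves \eqref{system}. A limit nozzle
need not be straight upstream.

\begin{lemma}\label{basic}
\textup{(a)} If $\theta$ is constant on each wall of a reduced flow, or of a limit
of $L$-bounded flows, then $\theta$ and $p$ are constant.

\textup{(b)} At the upstream end of a reduced flow, $(\psi,\theta,p)$ converges
uniformly to $(\psi_\infty(x_2),0,p_\infty)$. Here $p_\infty<\inf P$ is the unique
root of $\int_0^m\dif y/j(P(y),p_\infty)=2$, and
$\psi_\infty'=j(P(\psi_\infty),p_\infty)$ with $\psi_\infty(-1)=0$. In particular
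$\theta=\theta^+$ on $\Gamma^+$.

\textup{(c)} Each of $\theta$ and $p$ lies between its infimum and its supremum on
the walls.
\end{lemma}

\begin{proof}
In (a), \eqref{energy} gives $\int\chi_R^2V\le C/R$. For (b), apply (a) to any limit
at the upstream end. The integral is the width of the limit strip, and it increases
strictly with $p_\infty$, so all these limits agree. For (c), test \eqref{second}
with $\chi_R^2w$, where $w=(p-\sup_{\partial\N}p)_+$. This gives
$\int\chi_R^2|\nabla w|^2\le C/R$, so $w=0$. The other three cases are the same.
\end{proof}

\section{Positivity of the second variation}\label{s3}

For a reduced flow and $\eta\in H^1_0(\N)$, let
\begin{equation}\label{Q}
Q(\eta)=\int_\N\big(\A\nabla\eta\cdot\nabla\eta-V\eta^2\big).
\end{equation}
Lemma~\ref{hess} will identify $Q$ with the second variation under a normal
displacement $\eta$ of the streamlines. The main estimate of the paper is the
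following.

\begin{proposition}\label{pos}
If an $L$-bounded reduced flow satisfies \eqref{turn}, then
\begin{equation}\label{posi}
Q(\eta)\ge\frac1{C(L)}\int_\N(\nabla^\perp\theta\cdot\nabla\eta)^2
\qquad\text{for all }\eta\in H^1_0(\N).
\end{equation}
\end{proposition}

By \eqref{system}, the map $F=p+i\theta$ satisfies $|DF|^2\le C\det DF$, so it is
quasiregular. By Sto\"ilow's theorem \cite[Chapter~5]{AIM}, it is a holomorphic
function composed with a quasiconformal homeomorphism. Unless $F$ is constant, its
fibers are therefore discrete, $V>0$ almost everywhere, and off a discrete set $F$
is locally an orientation-preserving homeomorphism with quasiconformal inverse. In
particular,
\begin{equation}\label{uc}
\text{if $F$ is constant on a nontrivial continuum in $\overline\N$, then $F$ is constant.}
\end{equation}
If the continuum is a wall arc, first extend $F$ across it by its constant value.

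\subsection{The filled pressure}

Put
\[
\delta=\min\{\inf(P(\psi)-p),\ \tfrac12\inf P\},\qquad c_*=\inf P-\delta>0 .
\]
Choose $y_*\in[0,m]$ at which a one-sided value of $P$ equals $\inf P$. Then
$p\le c_*$ on the streamline $\Gamma_*=\{\psi=y_*\}$, and hence $p_\infty\le c_*$.
For $c>c_*$, let $\Omega_c$ be the component of $\{p<c\}$ in $\overline\N$ that
contains $\Gamma_*$. It contains all points far enough upstream. Define
\[
\hat p(\x)=\inf\{c>c_*:\x\in\Omega_c\},\qquad
\mathcal O=\{\hat p>p\},\qquad \mathcal E=\{\hat p=p\}.
\]

\begin{lemma}\label{fill}
The function $\hat p$ is Lipschitz, and $\max\{p,c_*\}\le\hat p\le P(\psi)-\delta$.
It is locally constant on $\mathcal O$, and constant on every path on which $p$ is
constant.
\end{lemma}

\begin{proof}
The lower bound is clear. On the streamline through $\x$ we have
$p\le P(\psi(\x))-\delta$, and this streamline reaches the upstream end. This gives
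the upper bound. The other assertions follow from
$\hat p(\x')\le\max\{\hat p(\x),\max_{\mathcal C}p\}$, which holds for every path
$\mathcal C$ joining $\x$ and $\x'$.
\end{proof}

In particular, the set $\hat p(\mathcal O)$ is countable.

\begin{lemma}\label{isobar}
Assume \eqref{turn}. For almost every $c>c_*$, the set
$\mathcal E\cap\{p=c\}\cap\N$ is a countable disjoint union of open arcs, each
having both ends on one wall. Along each arc, $\theta$ is strictly monotone and
ranges over an interval of length at most $\pi$.
\end{lemma}

We call these arcs \emph{exposed isobars}.

\begin{proof}
We may assume that $F$ is not constant. Discard the countably many values $c$ that
lie in $\hat p(\mathcal O)$ or are taken by $p$ at a branch point of $F$. By the
coarea formula we may also assume that $\{p=c\}$ has finite length in every compact
subset of $\overline\N$.

Then $\{p=c\}\cap\N$ is a one-dimensional manifold with local coordinate $\theta$.
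Its components are open arcs on which $\theta$ is strictly monotone. Orient them
by increasing $\theta$. Since $F$ preserves orientation, $p<c$ immediately to their
left. Let $\mathcal C$ be a component that meets $\mathcal E$. By Lemma~\ref{fill},
$\mathcal C\subset\mathcal E$. Points immediately to its left have $\hat p\le c$,
and equality is excluded because $c\notin\hat p(\mathcal O)$. So these points
belong to $\Omega_c$.

By the length condition, each end of $\mathcal C$ converges to a wall point or goes
to infinity. Suppose that an end goes to infinity. Along it $\theta$ is monotone and
bounded, hence convergent. In a limit centered at points of this end, $F$ is
constant on a nontrivial continuum. By \eqref{uc}, the limit has $p\equiv c$. This
contradicts $p\le c_*$ on $\{\psi=y_*\}$.

Since $\overline{\mathcal C}$ does not meet $\Gamma_*$, both of its ends lie on the
same wall. The value of $P$ on that wall exceeds $\inf P$, for otherwise
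$p\le c_*$ there. So the first alternative in \eqref{turn} holds for that wall.

The arc $\overline{\mathcal C}$ cuts a bounded region off the nozzle. The set
$\Omega_c$ is connected, unbounded and disjoint from $\overline{\mathcal C}$. Hence
the bounded region lies to the right of $\mathcal C$. On $\Gamma^-$, this means
that $\mathcal C$ starts at a parameter $s$ and ends at $s'>s$. The variation of
$\theta$ along it is then $\theta^-(s')-\theta^-(s)\le\Theta^-$. On $\Gamma^+$, the
arc starts at $s'$ and ends at $s<s'$, and the variation is
$\theta^+(s)-\theta^+(s')\le\Theta^+$.
\end{proof}

\subsection{The Wirtinger and Hardy inequalities}

\begin{proof}[Proof of Proposition~\ref{pos}]
We may assume that $F$ is not constant and that $\eta\in C_c^\infty(\N)$. The
derivatives of $\eta$ in the local coordinates $(p,\theta)$ are
\[
\eta_\theta=\frac{\nabla^\perp p\cdot\nabla\eta}V,\qquad
\eta_p=-\frac{\nabla^\perp\theta\cdot\nabla\eta}V .
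\]
The identity
$(\A\mathbf a\cdot\mathbf a)(\A\mathbf b\cdot\mathbf b)
=(\A\mathbf a\cdot\mathbf b)^2+K(\mathbf a^\perp\cdot\mathbf b)^2$,
with $\mathbf a=\nabla\theta$ and $\mathbf b=\nabla\eta$, gives
\begin{equation}\label{hodo}
Q(\eta)=\int_\N\big(\eta_\theta^2+K\eta_p^2-\eta^2\big)V .
\end{equation}

\medskip\noindent\textbf{Step 1. The set $\mathcal E$.}
The local inverses of $F$ are absolutely continuous on almost every line $p=c$. So
for almost every $c$, on each exposed isobar, $\eta$ is an absolutely continuous
function of $\theta$ with derivative $\eta_\theta$. It has compact support in an
interval of length at most $\pi$. By Wirtinger's inequality,
$\int\eta^2\dif\theta\le\int\eta_\theta^2\dif\theta$ on the isobar. Sum over the
isobars and integrate in $c>c_*$. Since $V=0$ almost everywhere on $\{p=c_*\}$, the
area formula gives
\begin{equation}\label{wirt}
\int_{\mathcal E}\eta^2V\le\int_{\mathcal E}\eta_\theta^2V .
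\end{equation}

\medskip\noindent\textbf{Step 2. The set $\mathcal O$.}
Let $\hat\sigma,\hat\mu,\hat K$ be the functions $\sigma,\mu,K$ evaluated at
$(\hat p,p)$ instead of $(P(\psi),p)$. The function $\hat\sigma$ is Lipschitz and
vanishes on $\mathcal E$. On $\mathcal O$ we have
$\nabla\hat\sigma=-(1+\hat\mu)\nabla p$, by \eqref{ident} and Lemma~\ref{fill}. The
identity $\int\nabla^\perp\theta\cdot\nabla(\hat\sigma\eta^2)=0$ thus yields
\[
\int_{\mathcal O}(1+\hat\mu)\eta^2V=\int_{\mathcal O}2\hat\sigma\eta\eta_pV
\le\int_{\mathcal O}\big(\hat\mu\eta^2+\hat K\eta_p^2\big)V .
\]
Therefore
\begin{equation}\label{hardy}
\int_{\mathcal O}\eta^2V\le\int_{\mathcal O}\hat K\eta_p^2V .
\end{equation}

Since $\hat p\le P(\psi)-\delta$ and $K$ increases strictly with $P$, we have
$K-\hat K\ge1/C(L)$. Inserting \eqref{wirt} and \eqref{hardy} in \eqref{hodo} gives
$Q(\eta)\ge C^{-1}\int\eta_p^2V$. As $V\le C(L)$, this proves \eqref{posi}.
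\end{proof}

\subsection{A Liouville property}

\begin{lemma}\label{liou}
Consider a limit of $L$-bounded reduced flows satisfying \eqref{turn}, and let
$\lambda\ge0$ be a bounded function. If $\eta\in H^1_{\rm loc}(\overline\N)$ is
bounded, vanishes on the walls and solves $\Div(\A\nabla\eta)+V\eta=\lambda\eta$,
then $\eta=0$.
\end{lemma}

\begin{proof}
Inequality \eqref{posi} passes to the limit. Testing with $\chi_R^2\eta$ gives
\[
0\le Q(\chi_R|\eta|)=Q(\chi_R\eta)\le\int\eta^2\A\nabla\chi_R\cdot\nabla\chi_R\le C/R .
\]
Hence $\nabla^\perp\theta\cdot\nabla\eta=0$. By the Cauchy--Schwarz inequality for
$Q$, the function $|\eta|$ solves the equation with $\lambda=0$. By Harnack's
inequality, either $\eta=0$ or $\eta$ has no interior zero.

If $\theta$ is constant on each wall, then $V=0$ by Lemma~\ref{basic}(a), and the
displayed bound gives $\eta=0$. Otherwise $(\theta,\psi)$ are $C^1$ coordinates
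near some wall point. There $\eta$ is independent of $\psi$ and vanishes on the
wall. So it has interior zeros, and again $\eta=0$.
\end{proof}

\section{Solvability of the reduced problem}\label{s4}

Call a profile \emph{regular} if it is piecewise $C^\infty$, satisfies
$P'(0)\le0\le P'(m)$, and has both one-sided values larger than
$\max\{P(0),P(m)\}$ at each break point.

\begin{theorem}\label{red}
If a nozzle and a profile satisfy \eqref{turn}, there is at most one reduced flow.
If the profile is also regular, there is exactly one.
\end{theorem}

We first prove a perturbation result that allows a jump of $P$ to be smoothed. We
then bound $j$ above and below, and deform $P$ to a constant.

\subsection{Curvilinear Lagrangian coordinates}

Fix an $L$-bounded flow $(\psi_0,\theta_0,p_0)$ with nozzle $\X_0$ and profile
$P_0$. Extend $\X_0$ to an immersion of a slightly wider strip, using a bounded
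linear extension operator. Extend the Lipschitz field $\bn_0$, and mollify it at a
small scale depending on $L$ to obtain a field $\boldsymbol\nu$. Let $\Lambda(t,0)$
be a similar mollification of $\X_0(t,-1)$, and solve
$\Lambda_z=\boldsymbol\nu(\Lambda)$.

We have $\boldsymbol\nu\cdot\nabla\psi_0\ge1/C$. Hence $(t,z)$ are coordinates on a
uniform neighborhood of the nozzle in the wider strip. All derivatives of $\Lambda$
are bounded, and $J=\det D\Lambda\ge1/C$. The streamlines are graphs
$z=\phi_0(t,y)$, $y\in[0,m]$. By Lemma~\ref{reg}, the functions $\phi_0$,
$\partial_t\phi_0$ and $p_0$ are bounded and Lipschitz on $S=\R\times(0,m)$.

For a pair $(\phi,p)$ on $S$ put $\x=\Lambda(t,\phi)$, $g=|\x_t|$ and
$\bt=\x_t/g$. We evaluate $J$ and $\Lambda_z$ at $(t,\phi)$, and $v,j$ at
$(P(y),p)$. Define
\begin{equation}\label{F}
\mathcal F_P(\phi,p)=\big(J\phi_y-g/j,\ \ Jp_y+\Lambda_z\cdot\partial_t(v\bt)\big).
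\end{equation}
The equations $\mathcal F_P=0$ are the Euler--Lagrange equations of
\begin{equation}\label{lagr}
\mathcal L=v(P,p)\,g+pJ\phi_y .
\end{equation}

A solution with $\phi,\phi_t,p\in W^{1,r}_{\rm loc}$, $r>2$, and with $j$ bounded
above and below, defines a reduced flow by $\psi(\x(t,y))=y$. Indeed, the first
equation says that $\bn\cdot\x_y=1/j$, that is, $\nabla\psi=j\bn$. Its
$t$-derivative is the second equation of \eqref{comp}. The second component of
\eqref{F} is a multiple of the $\Lambda_z$-component of
$\nabla p+j\partial_\tau(v\bt)$, whose tangential component vanishes identically.
So it gives the first equation of \eqref{comp}. Conversely, a reduced flow whose
streamlines are graphs in these coordinates solves $\mathcal F_P=0$.

The linearized system $D\mathcal F_P(\phi_0,p_0)(\dot\phi,\dot p)=(f_1,f_2)$ is
\begin{equation}\label{lin}
\begin{aligned}
J\dot\phi_y-a_1\dot\phi_t-a_2\dot p+c_1\dot\phi&=f_1,\\
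(a_3\dot\phi_t-a_1\dot p+c_2\dot\phi)_t+(J\dot p+c_3\dot\phi)_y
-c_1\dot p-c_2\dot\phi_t-c_3\dot\phi_y-c_4\dot\phi&=f_2 .
\end{aligned}
\end{equation}
Here $a_1=\bt\cdot\Lambda_z/j$, $a_2=g\mu/(j\sigma)$, $a_3=vJ^2/g^3$, and
$c_1,\dots,c_4$ are the derivatives of $\mathcal L_\phi$ with respect to
$p,\phi_t,\phi_y,\phi$. All coefficients are bounded and Lipschitz in $t$, and
$J,c_3$ are also Lipschitz in $y$. No derivative of $P$ occurs. Eliminating
$\dot p$ gives the uniformly elliptic equation
\begin{equation}\label{weak}
\mathcal B(\dot\phi,\chi)=\int_S\big(a_2^{-1}f_1(J\chi_y-a_1\chi_t+c_1\chi)-f_2\chi\big),
\qquad\chi\in C_c^\infty(S),
\end{equation}
where $\mathcal B$ is the symmetric form with
\[
\mathcal B(\chi,\chi)=\int_S a_3\chi_t^2+a_2^{-1}(J\chi_y-a_1\chi_t+c_1\chi)^2
+2c_2\chi\chi_t+2c_3\chi\chi_y+c_4\chi^2 .
\]

\begin{lemma}\label{hess}
If $P=P_0$, then $\mathcal B(\dot\phi,\dot\phi)=Q(\eta)$ for
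$\dot\phi\in H^1_0(S)$, where $\eta=(\bn\cdot\Lambda_z)\dot\phi=J\dot\phi/g$.
\end{lemma}

\begin{proof}
We have $\dif\x=gj^{-1}\dif t\dif y$, $\partial_\tau=g^{-1}\partial_t$ and
$\partial_n=jJ^{-1}(J\partial_y-a_1\partial_t)$, and $J/g$ is Lipschitz. So
$\mathcal B$, written in terms of $\eta$, has the principal part
$\A\nabla\eta\cdot\nabla\eta$.

Translations of the flow in a direction $\mathbf e$ are local solutions of
$\mathcal F_{P_0}=0$. Differentiating their weak formulation shows that
$f=\bn\cdot\mathbf e$ is a weak solution for $\mathcal B$. By \eqref{second}, it is
also a weak solution for $Q$. Testing with $fw^2$, we see that both forms take the
value $\int f^2\A\nabla w\cdot\nabla w$ at $\eta=fw$. So they agree on functions
compactly supported in $\{f\neq0\}$. These sets cover $\N$ as $\mathbf e$ varies.
Polarization and a partition of unity finish the proof.
\end{proof}

\subsection{Perturbation of the nozzle and the profile}

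By the \emph{distance} between two flows in the same nozzle we mean the supremum
norm of the difference of the triples $(\psi,\theta,p)$.

\begin{proposition}\label{ift}
For every $L$ there are $r>2$, $\eps_0>0$ and $C$ such that the following holds for
each $L$-bounded flow $\psi_0$ satisfying \eqref{turn}.

\textup{(a)} Let $\X$ be a nozzle and $P$ a profile on the same interval $[0,m]$,
with values in $[1/L,L]$. Suppose that
\[
P(\psi_0)-p_0\ge\tfrac12\inf\big(P_0(\psi_0)-p_0\big),\qquad
\eps:=\|D\X-D\X_0\|_{C^1}+\|P-P_0\|_{L^r}\le\eps_0 .
\]
Then there is a reduced flow $\psi$ for $(\X,P)$. If $\X=\X_0$, its distance from
$\psi_0$ is at most $C\eps$. If $P=P_0$, then
$\sup|\nabla\psi|\le\sup|\nabla\psi_0|+C\eps$.

\textup{(b)} No other $L$-bounded flow for $(\X_0,P_0)$ lies within distance
$\eps_0$ of $\psi_0$.
\end{proposition}

\begin{proof}
The subscript ul denotes uniformly local spaces, normed by the supremum of the
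norms over the rectangles $(k,k+1)\times(0,m)$. Let
\[
\mathcal X=\{(\phi,p):\phi,\phi_t,p\in W^{1,r}_{\rm ul}\},\qquad
\mathcal Y=\{(f_1,f_2):f_1,\partial_tf_1,f_2\in L^r_{\rm ul}\},
\]
and let $\mathcal X_0\subset\mathcal X$ be the subspace where $\phi=0$ on
$\partial S$. The exponent $r>2$ is given by Meyers' estimate for \eqref{weak}.

Both components of $\mathcal F_P$, and the $t$-derivative of the first, are affine
in $(\phi_y,\nabla\phi_t,\nabla p)$. Their coefficients are smooth functions of
$(t,\phi,\phi_t,p,P(y))$. Since $W^{1,r}_{\rm ul}\subset L^\infty$, the map
$\mathcal F_P$ is $C^2$ from a fixed ball around $(\phi_0,p_0)$ in $\mathcal X$ to
$\mathcal Y$, with bounds independent of $P$. Since
$(\partial_y\phi_0,\nabla\partial_t\phi_0,\nabla p_0)$ is bounded,
\begin{equation}\label{resid}
\|\mathcal F_P(\phi_0,p_0)\|_{\mathcal Y}\le C\|P-P_0\|_{L^r}.
\end{equation}

\medskip\noindent\textbf{Step 1. The linear estimate.}
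Choose $\lambda_0=\lambda_0(L)$ so that $\mathcal B+\lambda_0\int\dot\phi^2$ is
coercive on $H^1_0(S)$. For $0\le\lambda\le\lambda_0$, subtract $\lambda\dot\phi$
from the left side of the second equation of \eqref{lin}. This adds
$\lambda\int\dot\phi\chi$ to the left side of \eqref{weak}.

Let $\dot\phi\in H^1_{\rm ul}$ be a solution with zero boundary values. Apply
Meyers' estimate to $\dot\phi$ and then to its difference quotients in $t$. This
bounds $\dot\phi$ and $\dot\phi_t$ in $W^{1,r}_{\rm ul}$. The first equation of
\eqref{lin} then controls $\dot p$ and $\dot p_t$, and the second controls
$\dot p_y$. Thus
\begin{equation}\label{apri}
\|(\dot\phi,\dot p)\|_{\mathcal X}\le
C\big(\|(f_1,f_2)\|_{\mathcal Y}+\|\dot\phi\|_{L^2_{\rm ul}}\big).
\end{equation}

We claim that the last term can be dropped, with a larger $C(L)$, if $\eps_0(L)$ is
small. Otherwise there are base flows, profiles with
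$\|P_k-P_{0,k}\|_{L^r}\to0$, numbers $\lambda_k\to\lambda$, and solutions of norm
one whose right sides tend to zero. By \eqref{apri}, $|\dot\phi_k|\ge1/C$ at some
point. Take a limit centered at these points. The coefficients of $\mathcal B$
converge boundedly almost everywhere to those of a limit flow. The functions
$\dot\phi_k$ converge locally uniformly, and weakly in $H^1_{\rm loc}$, to a
nonzero bounded solution of the homogeneous equation. This contradicts
Lemmas~\ref{hess} and~\ref{liou}.

\medskip\noindent\textbf{Step 2. Invertibility.}
A coercive form is invertible on the uniformly local spaces. Indeed, for data
supported in one rectangle, the Lax--Milgram solution decays exponentially away
from it, as one sees by testing with a slowly growing exponential weight. One then
sums over the rectangles. Testing with a slowly decaying weight gives uniqueness.

So the linear operator is onto for $\lambda=\lambda_0$. By Step~1 and the method of
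continuity, $D\mathcal F_P(\phi_0,p_0):\mathcal X_0\to\mathcal Y$ is invertible, and
the norm of its inverse is at most $C(L)$.

\medskip\noindent\textbf{Step 3. The nonlinear problem.}
If $\X\ne\X_0$, let $\mathbf Z$ be a mollification of $(\X-\X_0)\circ\X_0^{-1}$ at a
fixed scale, and replace $\Lambda$ by $\Lambda+\mathbf Z\circ\Lambda$. This changes
$D\Lambda$ and each of its derivatives by $O(\eps)$. So it changes $\mathcal F_P$
by $O(\eps)$ in $C^1$. The mollification error is $O(\eps)$ in $C^2$. Hence the new
walls are graphs $z=h^\pm(t)$ that differ from $\phi_0|_{\partial S}$ by $O(\eps)$
in $C^2$. We add the linear interpolation of these differences to $\phi_0$.

By \eqref{resid} and Step~2, the contraction principle gives a solution of
$\mathcal F_P=0$ with the required boundary values, within $C\eps$ of
$(\phi_0,p_0)$ in $\mathcal X$. It is the only one in a fixed ball. This proves (a),
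because $\psi_0,\theta_0,p_0$ are Lipschitz.

A flow as in (b) is a graph in the same coordinates. By Lemma~\ref{reg} and
interpolation in each layer, it lies in the ball of uniqueness if $\eps_0$ is small.
\end{proof}

\subsection{An upper bound for the speed}

\begin{lemma}\label{upper}
Assume \eqref{nozzle}, and let $0<\eps\le1$. Suppose that $P$ has at most $L$ break
points, and that $m\le L\eps$, $|P'/P|\le L\eps$ and
$\operatorname{osc}\log P\le L\eps^2$. Then every reduced flow satisfies
$j\le C(L)\eps$.
\end{lemma}

\begin{proof}
By \eqref{ode}, $\frac12jq\le1-\varpi\le jq$. Since $q/j$ is nondecreasing, any two
values $P_a,P_b$ of the profile satisfy
\begin{equation}\label{compare}
P_a\varpi(j_a)\ge P_b\varpi(j_b)\quad\Longrightarrow\quad j_a\le C(\eps+j_b).
\end{equation}
By the minimum principle for $p$, it is therefore enough to bound $j$ on the walls.
We treat $\Gamma^-$; for $\Gamma^+$ one uses $m-\psi$.

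Put $\Psi=\psi/\eps$. If $a^{il}$ are the coefficients of \eqref{psi}, then
$|a^{il}\Psi_{il}|\le C_0(1+|\nabla\Psi|^2)$ in each layer. Given $\x_0\in\Gamma^-$,
take a small disc of fixed radius that touches the wall from outside at $\x_0$, and
let $d$ be the distance to it. For a small fixed $d_0$, the component $G$ of
$\{d<d_0\}\cap\overline\N$ containing $\x_0$ is a small neighborhood of $\x_0$.

For a large constant $A$, let $\beta$ be continuous and increasing, with
$\beta(0)=0$. We require that $\beta''=A\beta'$ between the rescaled break points
and $\beta'_+=A\beta'_-$ at each of them. Choose $\beta'(0)>0$, depending only on
$A$ and $L$, so that $\beta'\le1/A$ and $\beta<d_0$ on $[0,L]$. Suppose that
$\beta(\Psi)-d$ has a positive maximum on $\overline G$. It is attained at an
interior point.

If that point lies inside a layer, then $|\nabla\Psi|=1/\beta'\ge A$ there. Hence
$a^{il}\partial_{il}\beta(\Psi)\ge(A-2C_0)A>a^{il}d_{il}$, which is impossible. If it
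lies on a contact curve, then
$\beta'_-|\nabla\Psi|_-\ge1\ge\beta_+'|\nabla\Psi|_+$. Hence
$|\nabla\Psi|_-\ge A\max\{1,|\nabla\Psi|_+\}$. Since $p$ is continuous, this
contradicts \eqref{compare} for large $A$. So $\beta(\Psi)\le d$ in $G$, and
$|\nabla\Psi(\x_0)|\le1/\beta'(0)$.
\end{proof}

\subsection{Exclusion of stagnation}

We use the theorem of Hartman and Wintner~\cite{HW}. Let $w$ solve a homogeneous
linear elliptic equation with smooth coefficients in a plane domain, and suppose
that $w\not\equiv0$. Then $w$ vanishes only to finite order. A common zero of $w$ and
$\nabla w$ is an isolated zero of $\nabla w$, of negative index.

\begin{proposition}\label{lower}
Let $\psi_k$ be reduced flows that satisfy \eqref{turn}, and satisfy \eqref{nozzle}
and $j\le L$ with a common $L$. Suppose that their profiles have the same partition
of $[0,m]$ and converge, piecewise in $C^\infty$, to a regular profile $P$. Then
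$\inf_k\inf|\nabla\psi_k|>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(c), $p_k\le\max\{P_k(0),P_k(m)\}$. Since $P$ is regular, $j$ is
uniformly bounded below wherever $\psi_k$ is near a break point, and the local
estimates of Lemma~\ref{reg} hold there. Elsewhere we apply the H\"older gradient
estimates and the Schauder estimates to \eqref{psi}
\cite[Chapters 6, 12 and 13]{GT}. So we can take limits $\psi$ centered at
arbitrary points. Away from the contact curves, the convergence is in $C^2$ up to
the walls and in $C^\infty$ inside.

\medskip\noindent\textbf{Step 1. The walls.}
Suppose that a limit has $\psi=0$ and $\nabla\psi=0$ at some point. Near that point
$\varpi>0$, and $P'(0)\le0$ gives $a^{il}\psi_{il}\le C\psi$. By the strong maximum
principle and Hopf's lemma, $\psi=0$ nearby. The interior zero set is then
nonempty, open and closed, which is impossible. The same applies to $m-\psi$. So
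every limit has $0<\psi<m$ inside and $\nabla\psi\ne0$ on the walls. Consequently
there is $d_0>0$ such that, for large $k$, $|\nabla\psi_k|\ge d_0$ within distance
$3d_0$ of the walls.

\medskip\noindent\textbf{Step 2. Isobars of high pressure turn near the walls.}
If a directional derivative $\partial_{\mathbf e}\psi$ of a limit vanishes on an
open set, it vanishes everywhere. Away from the contact curves, this is unique
continuation for the derivative of \eqref{psi}. Near them it follows from
Sto\"ilow's theorem. In that case $\nabla p=0$. Where $\nabla\psi\ne0$ this follows
from \eqref{system}, and at critical points it follows from
$p=P(\psi)\varpi(|\nabla\psi|)$. Since $p\le P(\psi)$, the constant $p$ is at most
$\inf P$.

Now fix $c_0>\inf P$. We claim that there is $\kappa>0$ with the following property
for large $k$. If $p_k$ equals a constant $c\ge c_0$ on an arc that reaches a wall
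from distance $2d_0$, then $\theta_k$ oscillates by at least $\kappa$ on a subarc
lying within distance $2d_0$ of the walls.

To see this, take a point of the arc at distance $3d_0/2$ from the walls. Follow the
arc to the boundary of the disc of radius $d_0/4$ around that point. Suppose that
the oscillations on such subarcs tend to zero along a sequence. In the limit
centered at these points, $F$ is constant on a continuum, and hence in the disc.
So $\partial_{\mathbf e}\psi=0$ there for some $\mathbf e$, while $p\ge c_0$. This
contradicts the previous paragraph.

\medskip\noindent\textbf{Step 3. The Hessian at a stagnation point.}
Suppose that the proposition fails. Then some limit $\psi$ has a critical point
$\x_0$. It lies at distance at least $3d_0$ from the walls, and $y_0=\psi(\x_0)$ is
interior to an interval of the partition. Since $\nabla\psi_k$ has no zeros, $\x_0$
is not an isolated zero of nonzero index. By Step~2, $\psi$ is not constant near
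$\x_0$.

If $P'(y_0)=0$, then $\psi-y_0$ solves a homogeneous linear equation, and the
Hartman--Wintner theorem gives a contradiction. So $P'(y_0)\ne0$. It follows that
$P(y_0)>\inf P$ and $\Delta\psi(\x_0)\ne0$. Also $\det D^2\psi(\x_0)=0$. We choose
coordinates with
\[
\x_0=0,\qquad D^2\psi(0)=\operatorname{diag}(0,\omega),\qquad\omega\ne0 .
\]
Fix $c_0\in(\inf P,P(y_0))$ and the corresponding $\kappa$.

Let $\eps>0$ be small. Choose first $R<d_0/3$ and then $k$ so that, in the disc
$B_{3R}$,
\[
p_k>c_0,\qquad |D^2\psi_k-\operatorname{diag}(0,\omega)|\le\eps,\qquad
|\nabla\psi_k(0)|\le\eps R .
\]
We work with this flow, drop the index $k$, and denote derivatives by subscripts.
Constants below are independent of $\eps,R,k$. We have $|\psi_1|\le4\eps R$ in
$B_{3R}$. The set $\{\psi_2=0\}$ contains a graph $Z\subset B_{2R}$ over
$|x_1|\le R$, and $j=|\psi_1|>0$ on $Z$.

\medskip\noindent\textbf{Step 4. An exposed isobar meets $Z$.}
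Suppose that $\hat p$ is constant on $Z$, and put $f=P(\psi)-\hat p$. Along $Z$,
\[
0<f\le P(\psi)-p\le C\psi_1^2,\qquad
\Big|\frac{\dif f}{\dif x_1}\Big|=|P'(\psi)\psi_1|\ge\frac{\sqrt f}C .
\]
So $\sqrt f\ge R/C$ at one end of $Z$. For small $\eps$ this contradicts
$|\psi_1|\le4\eps R$. Hence $\hat p(Z)$ is a nontrivial interval. Since
$\hat p(\mathcal O)$ is countable, Lemma~\ref{isobar} provides an exposed isobar
$\mathcal C$ through a point of $Z$.

\medskip\noindent\textbf{Step 5. The flow angle varies by more than $\pi$ on $\mathcal C$.}
We have $j^2\theta_2=\psi_1\psi_{22}-\psi_2\psi_{12}$. Consider the part of $B_{3R}$
where
\begin{equation}\label{core}
|\psi_1|\ge\eps^{1/3}j .
\end{equation}
There $j\le4\eps^{2/3}R$ and $|\theta_2|\ge\eps^{1/3}/(Cj)$. So $\mathcal C$ is
smooth there, and its arclength $s$ satisfies
\[
\Big|\frac{\dif\theta}{\dif s}\Big|=\frac V{|\nabla p|}\ge\frac{|\nabla\theta|}C
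\ge\frac1{C\eps^{1/3}R}.
\]
Follow $\mathcal C$ from $Z$ in either direction. Since $\theta$ varies by at most
$\pi$, condition \eqref{core} must fail within length $R$ if $\eps$ is small. At the
starting point $|\psi_1|=j$. Hence $\theta$ changes by at least
$\arccos\eps^{1/3}$ in each direction inside $B_{3R}$.

The arc $\mathcal C$ also reaches a wall, and $\theta$ is monotone on it. By Step~2,
the total variation is at least $2\arccos\eps^{1/3}+\kappa$. For small $\eps$ this
exceeds $\pi$, contrary to Lemma~\ref{isobar}.
\end{proof}

\subsection{Deformation to a potential flow}

\begin{lemma}\label{pot}
If $P$ is constant, every nozzle carries exactly one reduced flow.
\end{lemma}

\begin{proof}
The equation is $\Div(q\bn)=0$. The field
$\boldsymbol\xi\mapsto q(|\boldsymbol\xi|)\boldsymbol\xi/|\boldsymbol\xi|$ is
strongly monotone and locally Lipschitz. So the difference $w$ of two reduced flows
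satisfies $\int\chi_R^2|\nabla w|^2\le C/R$, and $w=0$.

For existence, solve the uniformly elliptic equation \eqref{psi} on bounded domains
exhausting $\N$, with boundary values in $[0,m]$ that are the prescribed ones on the
walls \cite[Theorem~12.5]{GT}. The maximum principle, the barrier of
Lemma~\ref{upper} and local estimates give a solution $\psi$ in $\N$ with finite
$C^{2,\alpha}$ norm and $0<\psi<m$. By Hopf's lemma, $\nabla\psi\ne0$ on the walls.

Let $0<y<m$. By the cutoff argument of Lemma~\ref{basic}(c), every component of
$\{\psi>y\}$ contains $\Gamma^+$, and every component of $\{\psi<y\}$ contains
$\Gamma^-$. So both sets are connected. At an interior critical point of level $y$
they would form at least four alternating sectors, which contradicts the Jordan
curve theorem. The same reasoning applies to every limit of $\psi$. Hence
$\inf|\nabla\psi|>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
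Put $P_\lambda=(1-\lambda)\inf P+\lambda P$ for $0\le\lambda\le1$. All these
profiles satisfy \eqref{turn}.

\medskip\noindent\textbf{Step 1. Existence.}
Let $P$ be regular. Lemma~\ref{pot} and Proposition~\ref{ift}(a) give a flow for
some $\lambda_1>0$. For $\lambda\in[\lambda_1,1]$ the profiles $P_\lambda$ are
regular. By Lemma~\ref{upper} with $\eps=1$ and Proposition~\ref{lower}, all their
flows are $L$-bounded with one $L$. So Proposition~\ref{ift}(a) reaches $\lambda=1$
in finitely many steps.

\medskip\noindent\textbf{Step 2. Uniqueness for regular profiles without break points.}
Now $P_\lambda$ is regular for every $\lambda\in[0,1]$, and all flows are
$L$-bounded with one $L$. By Proposition~\ref{ift}(b), two different flows for
$P_\lambda$ are at distance more than $\eps_0$. By part (a), there is a fixed
$\eps_1>0$ such that, for $|\lambda'-\lambda|\le\eps_1$, each of them is within
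$\eps_0/3$ of a flow for $P_{\lambda'}$. So $P_{\lambda'}$ also has two flows. If
$P_1$ had two flows, then after finitely many steps so would the constant profile.
This contradicts Lemma~\ref{pot}.

\medskip\noindent\textbf{Step 3. Uniqueness in general.}
Suppose that a profile $P$ has two flows $\psi^1\ne\psi^2$. Replace $P$ by $P(0)$
for $y\le2\eps$ and by $P(m)$ for $y\ge m-2\eps$, and mollify at scale $\eps$. The
result $P^\eps$ is regular, has no break points, and satisfies \eqref{turn}. It
converges to $P$ in every $L^r$ with $r<\infty$.

Moreover $P^\eps(y)\ge\inf_{|y'-y|\le3\eps}P(y')$. Since the pressures $p^i$ are
Lipschitz in $y$,
\[
P^\eps(\psi^i)-p^i\ge\inf\big(P(\psi^i)-p^i\big)-C\eps .
\]
Proposition~\ref{ift}(a) thus gives flows for $P^\eps$ that converge to $\psi^1$ and
to $\psi^2$ as $\eps\to0$. For small $\eps$ they differ, contrary to Step~2.
\end{proof}

\section{Return to the Euler system}\label{s5}

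Let $P$ and $B$ come from an upstream state with $M_\ell\le M_1$, and let $\psi$ be
a reduced flow with $j\le j_1$. Determine $M$ and $T$ from $j$, and put
\begin{equation}\label{recover}
\rho=\frac{\gamma pT}{(\gamma-1)B(\psi)},\qquad \bu=M\sqrt{\gamma p/\rho}\;\bt .
\end{equation}
By \eqref{flux}, $\rho\bu$ and $\rho\bu B$ are products of $j\bt$ with functions of
$\psi$. So \eqref{massmom} gives \eqref{euler}. The contact curves are the level
sets of $\psi$ at the break points. Lemma~\ref{reg} gives the regularity. In
Lemma~\ref{basic}(b) we have $p_\infty=p_\ell$ and $\psi_\infty=\psi_\ell$, which
gives the upstream condition. Thus \eqref{recover} solves Problem~\ref{prob}, and it
inverts the construction of Lemma~\ref{forward}.

\begin{proof}[Proof of Theorem~\ref{main}]
Given two solutions, choose $M_1<1$ above both Mach numbers. By Lemma~\ref{forward},
Theorem~\ref{red} and \eqref{recover}, they coincide. This proves (a).

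For (b), let $\zeta$ lie in a compact subset of $I$. Suppose that there is a
solution at $\zeta$ for which the minimum in \eqref{alt} is at least $\eps$. Take
$M_1=1-\eps/2$. By \eqref{flux}, the reduced flow is $L$-bounded, with $L$ depending
only on $\eps$, the compact set and the data. Proposition~\ref{ift}(a) gives reduced
flows with $j\le j_1$ for all amplitudes in a neighborhood of $\zeta$, whose radius
has the same dependence.

So the set of solvable amplitudes is open. It contains $0$, where $\U_\ell$ is a
solution. Let $(\zeta^-,\zeta^+)$ be the component of $0$. If \eqref{alt} failed at
an endpoint in $I$, the uniform radius would give solutions in a neighborhood of
that endpoint, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
The hypotheses say that the profile is regular. Suppose that $\sup M\le M_1<1$
along a sequence of amplitudes tending to an endpoint in $I$. Then
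Proposition~\ref{lower} bounds $\rho|\bu|$ below along the sequence, contrary to
\eqref{alt}. This proves (a).

In (b), the upstream Mach number is $\eps M_\ell$. So the profile is regular and
satisfies \eqref{turn} for every small $\eps$. Take $M_1=\frac12$. Theorem~\ref{red}
gives a reduced flow. The derivative $\psi_\ell'$ is comparable to $\eps$, while
$\log(P/p_\ell)$ and its $x_2$-derivative are $O(\eps^2)$. Hence Lemma~\ref{upper}
applies with $L$ independent of $\eps$, and $j\le C\eps\le j_1$ for small $\eps$.
Uniqueness follows from Theorem~\ref{main}(a).
\end{proof}

\section{Non-uniqueness beyond a half turn}\label{s6}

We prove Theorem~\ref{sharp}. We write down a family of incompressible two-layer
flows along which $Q$ loses positivity. Near the degenerate member we then find two
compressible flows with the same data.

\subsection{A family of nozzles}

For $w=t+iz$ with $|z|<\pi/2$, put
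\[
\vartheta_0=2\arctan e^w-\frac\pi2,\qquad \vartheta_1=we^{-w^2}\cosh w,\qquad
Z_a(w)=\int_0^we^{i(\vartheta_0+a\vartheta_1)} .
\]
Then $\vartheta_0'=\sech w$ and $|\re\vartheta_0|<\pi/2$, and $\re\vartheta_0$ has
the sign of $t$. Also
\[
Z_0'=\frac{1+i\sinh w}{\cosh w},\qquad Z_0=i\log(1-i\sinh w).
\]
The curve $Z_0(\R)$ is the half-width finger of Saffman and Taylor~\cite{ST}.

\begin{lemma}\label{inj}
For all small $a\ge0$, the map $Z_a$ is injective on $\{-\pi/2<z\le\frac12\}$.
\end{lemma}

\begin{proof}
On the convex half strip $t\ge0$ we have $\re(e^{-i\pi/4}Z_a')>0$, so $Z_a$ is
injective there. Since $Z_a(-\bar w)=-\overline{Z_a(w)}$, it remains to show that
$\re Z_a>0$ for $t>0$. For such $t$ we have $\re Z_0\in(0,\pi)$ and
\[
\cot\re Z_0=\frac{1+\cosh t\sin z}{\sinh t\cos z}
\le\frac{1+\sin z}{\cos z}\coth t\le\sqrt3\coth t .
\]
So $\re Z_0\ge\min\{t,1\}/C$. The factor $\cosh w$ in $\vartheta_1$ cancels the pole
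of $Z_0'$, so $|Z_a'-Z_0'|\le Cae^{-|t|}$. As $\re Z_a=0$ on $t=0$, we get
$|\re(Z_a-Z_0)|\le Ca\min\{t,1\}$. The claim follows.
\end{proof}

Fix $\bar a>0$ so that Lemma~\ref{inj} holds for $0\le a\le\bar a$ and
$\pi+2\bar a\sup|\vartheta_1|<\Theta$. For $0<h<\pi/2$, consider the image under
$Z_a$ of $\{-h\le z\le\frac12\}$. Since $Z_a'\to-i$ exponentially as $t\to-\infty$,
a similarity turns this image into a nozzle. Its wall angles lie in an interval of
length less than $\Theta$. Similarities map reduced flows to reduced flows, after a
rescaling of $\psi$. We therefore use $\Lambda=Z_a$ in \eqref{F}.

\subsection{Incompressible flows and their second variation}

In \eqref{F}, replace $P$, $p$, $y$ by $1+\gamma\eps^2P$, $1+\gamma\eps^2p$,
$\eps y$. The quantity $q^2$ is an analytic function of $1-\varpi$ near $0$, with
leading term $2\gamma(1-\varpi)$. So the rescaled equations have the same form, with
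a function $v_\eps(P,p)$ and $1/j_\eps=-\partial_pv_\eps$. These are smooth up to
$\eps=0$ for $p<P$, and
\[
v_0=j_0=\sqrt{2(P-p)} .
\]
At $\eps=0$ we have $\mu=1$ and $\sigma=j^2$, and Lemma~\ref{hess} holds with the
same proof.

Let $0<\kappa<1$, and shift $y$ so that $-h\le y\le\kappa/2$. Put $\varsigma=1$ for
$y<0$ and $\varsigma=\kappa$ for $y>0$. Then
\begin{equation}\label{exact}
P=\tfrac12\varsigma^2,\qquad \phi=y/\varsigma,\qquad
p=\tfrac12\varsigma^2\big(1-g^{-2}\big),\qquad g=|Z_a'|,
\end{equation}
solves the equations at $\eps=0$. Indeed, $J=g^2$ and $j=\varsigma/g$, and the
second equation is the Cauchy--Riemann relation $\partial_z\log g+\theta_t=0$. The
pressure is continuous because $g=1$ on $z=0$.

Insert $\eta=g\varphi$ in \eqref{Q}, and use the coordinates $(t,z)$. The function
$\log g$ is harmonic, with $|\nabla\log g|=|\nabla\theta|$. An integration by parts
in each layer gives the second variation $Q_a=Q_0-a\mathcal R$, where
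\[
Q_0(\varphi)=\int\varsigma^2|\nabla\varphi|^2\dif t\dif z
-(1-\kappa^2)\int_{z=0}\vartheta_0'\varphi^2,\qquad
\mathcal R(\varphi)=(1-\kappa^2)\int_{z=0}\vartheta_1'\varphi^2 .
\]

\begin{lemma}\label{eig}
The form $Q_0$ is coercive on $H_0^1$. For suitable $h$ and $\kappa$ there is
$a_0\in(0,\bar a)$ such that $Q_{a_0}\ge0$, and the kernel of $Q_{a_0}$ is spanned by
a positive, exponentially decaying function $\varphi_0$ with
$\mathcal R(\varphi_0)>0$.
\end{lemma}

\begin{proof}
The function $\varphi_*=\re(1/Z_0')$ is positive and harmonic for $-\pi/2<z\le0$. It
is smooth up to $z=-\pi/2$, vanishes there, and decays exponentially in $|t|$. On
$z=0$ it equals $\sech t$ and satisfies
$\partial_z\varphi_*=\vartheta_0'\varphi_*$. Testing $\Delta\varphi_*=0$ with
$\varphi^2/\varphi_*$ gives
\[
\int_{z<0}|\nabla\varphi|^2\ge\int_{z=0}\vartheta_0'\varphi^2 .
\]
So $Q_0(\varphi)\ge\kappa^2\int|\nabla\varphi|^2$.

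For $\varphi_*$ itself, on $-\pi/2<z<0$, the displayed inequality is an equality.
Moreover
\[
\int\vartheta_1'\sech^2t\dif t=2\int\vartheta_1\sech^2t\,\tanh t\dif t>0 .
\]
Take the test function equal to $\varphi_*(t,\pi z/(2h))$ for $z<0$ and to
$(1-2z)\sech t$ for $z>0$. If $h$ is close to $\pi/2$ and $\kappa$ is small,
$Q_{\bar a}$ is negative on it.

The form $\mathcal R$ is compact, so $1/a_0:=\max\mathcal R/Q_0>1/\bar a$ is
attained. If $\varphi$ is a maximizer, so is $|\varphi|$. By Harnack's inequality
for \eqref{Q}, a maximizer therefore has no interior zero, and the kernel is
one-dimensional. The decay follows from
$Q_0(\varphi_0,\cdot)=a_0\mathcal R(\varphi_0,\cdot)$, the decay of $\vartheta_1'$,
and the coercivity of $Q_0$, as in Step~2 of Proposition~\ref{ift}.
\end{proof}

\subsection{Two compressible flows}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Replace the value $P=\frac12$ in the lower layer by $\frac12+b$. With the boundary
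values of \eqref{exact}, consider the system
\begin{equation}\label{border}
\mathcal F(\phi,p)=0,\qquad \mathcal R(\phi,\varphi_0)=\xi
\end{equation}
for the unknowns $(\phi,p,b)\in\mathcal X\times\R$, with parameters $(\xi,a,\eps)$.
For $\xi=\eps=0$ it is solved by \eqref{exact} and $b=0$.

\medskip\noindent\textbf{Step 1. The linearization.}
At $\eps=0$, the function $v$ depends only on $P-p$. After shifting $p$ by $b$ in
the lower layer, the parameter $b$ adds $b\int_{y<0}J\phi_y$ to the integral of
\eqref{lagr}. Since $J=1$ on $z=0$, eliminating $\dot p$ from the linearization of
\eqref{border} leaves the operator
\begin{equation}\label{blin}
(\dot\phi,\dot b)\longmapsto
\Big(\chi\mapsto Q_a(\dot\phi,\chi)+\dot b\int_{z=0}\chi,\quad
\mathcal R(\dot\phi,\varphi_0)\Big).
\end{equation}
On the uniformly local spaces, $Q_0$ is invertible and $\mathcal R$ is compact. So
\eqref{blin} is a Fredholm operator of index zero.

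Let $(\dot\phi,\dot b)$ be in its kernel at $a=a_0$. Taking $\chi=\varphi_0$ gives
$\dot b=0$. Then $\dot\phi$ decays exponentially, so it is a multiple of
$\varphi_0$. It vanishes because $\mathcal R(\varphi_0)>0$. Thus \eqref{blin} is
invertible. By \eqref{apri}, the linearization of \eqref{border} is an isomorphism
from $\mathcal X_0\times\R$ to $\mathcal Y\times\R$. The implicit function theorem
gives solutions of \eqref{border} that are $C^1$ in $(\xi,a,\eps)$ near
$(0,a_0,0)$.

\medskip\noindent\textbf{Step 2. Two solutions with the same $b$.}
Differentiate in $\xi$ at $(0,a,0)$, and test with $\varphi_0$. Since
$Q_a(\dot\phi,\varphi_0)=(a_0-a)\mathcal R(\dot\phi,\varphi_0)=a_0-a$, we obtain
\[
\partial_\xi b(0,a,0)\int_{z=0}\varphi_0=a-a_0 .
\]
Fix $a'<a_0<a''$ close to $a_0$, and then a small $\xi_0>0$. For all small $\eps>0$,
the difference $b(\xi_0,a,\eps)-b(-\xi_0,a,\eps)$ is negative at $a=a'$ and positive
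at $a=a''$. So it vanishes at some intermediate $a$.

For this $a$ we have two reduced flows in one nozzle, with the same piecewise
constant profile and with $j=O(\eps)$. Their contact curves $z=\phi(t,0)$ differ,
because their values of $\xi$ differ. By Lemma~\ref{basic}(b), they have the same
upstream limit. With any positive constant $B$, formula \eqref{recover} gives two
solutions of Problem~\ref{prob} for one upstream state, which consists of two
uniform streams.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic Partial Differential
Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{Bae} M. Bae, Stability of contact discontinuity for steady Euler system in
infinite duct, Z. Angew. Math. Phys. 64 (2013), 917--936.

\bibitem{BP} M. Bae, H. Park, Contact discontinuities for 2-D inviscid compressible
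flows in infinitely long nozzles, arXiv:1810.04411.

\bibitem{CM} S. Cecchini, R. Magnanini, On the curvature of free boundaries with a
Bernoulli-type condition, Nonlinear Anal. 68 (2008), 940--950.

\bibitem{CDX} G.-Q. Chen, X. Deng, W. Xiang, Global steady subsonic flows through
infinitely long nozzles for the full Euler equations, SIAM J. Math. Anal. 44 (2012),
2888--2919.

\bibitem{CHWX} G.-Q. Chen, F.-M. Huang, T.-Y. Wang, W. Xiang, Steady Euler flows with
large vorticity and characteristic discontinuities in arbitrary infinitely long
nozzles, Adv. Math. 346 (2019), 946--1008.

\bibitem{CDY} J. Chen, X. Deng, X. You, Steady Euler flows with contact
discontinuities in infinitely long nozzles, arXiv:2607.04804.

\bibitem{Dong} H. Dong, Gradient estimates for parabolic and elliptic systems from
linear laminates, Arch. Ration. Mech. Anal. 205 (2012), 119--149.

\bibitem{DXX} L. Du, C. Xie, Z. Xin, Steady subsonic ideal flows through an
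infinitely long nozzle with large vorticity, Comm. Math. Phys. 328 (2014), 327--354.

\bibitem{Fr} K. Friedrichs, \"Uber ein Minimumproblem f\"ur Potentialstr\"omungen mit
freiem Rande, Math. Ann. 109 (1933), 60--82.

\bibitem{Gil} D. Gilbarg, Jets and cavities, in \emph{Handbuch der Physik}, vol.~9,
Springer, 1960, 311--445.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GXX} C. Gui, C. Xie, H. Xu, On a classification of steady solutions to
two-dimensional Euler equations, arXiv:2405.15327.

\bibitem{HW} P. Hartman, A. Wintner, On the local behavior of solutions of
non-parabolic partial differential equations, Amer. J. Math. 75 (1953), 449--476.

\bibitem{LLSX} C. Li, Y. L\"u, H. Shahgholian, C. Xie, Analysis on the steady Euler
flows with stagnation points in an infinitely long nozzle, arXiv:2203.08375.

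\bibitem{Mey} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second
order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{MP} M. Munk, R. Prim, On the multiplicity of steady gas flows having the same
streamline pattern, Proc. Nat. Acad. Sci. USA 33 (1947), 137--141.

\bibitem{ST} P. G. Saffman, G. Taylor, The penetration of a fluid into a porous medium
or Hele-Shaw cell containing a more viscous liquid, Proc. Roy. Soc. London Ser. A 245
(1958), 312--329.

\bibitem{SZ} P. Sternberg, K. Zumbrun, Connectivity of phase boundaries in strictly
convex domains, Arch. Ration. Mech. Anal. 141 (1998), 375--400.

\bibitem{WZ} S. Weng, Z. Zhang, Subsonic flows with a contact discontinuity in a
two-dimensional finitely long curved nozzle, arXiv:2303.15096.

\bibitem{XX} C. Xie, Z. Xin, Existence of global steady subsonic Euler flows through
infinitely long nozzles, SIAM J. Math. Anal. 42 (2010), 751--784.

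\end{thebibliography}
\end{document}
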